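\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\let\leq\leqslant
\let\geq\geqslant
\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\bpi}{\mathbf{\Pi}}
\newcommand{\rl}{\rho_{\mathrm{lti}}}
\newcommand{\rQ}{\rho_{\mathrm{quad}}}
\newcommand{\bbm}{\begin{bmatrix}}
\newcommand{\ebm}{\end{bmatrix}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

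\title{The price of a common Lyapunov function\\ in data-based control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how much is lost when data-driven stabilization relies on a common quadratic Lyapunov function, as do the linear matrix inequalities (LMI's) obtained from the matrix S-lemma. We prove that for every set of systems described by a quadratic matrix inequality, the decay rate certified by the LMI is at most $1+\sqrt2$ times the best worst-case rate of any linear time-invariant controller, of any order. This is one case of an exact trade-off between the decay rate and the size of the set. The constants are optimal and do not depend on the data or on the dimensions. If the system may vary in time within a bounded set of this kind, a factor $2$ holds against all causal controllers. We then obtain dimension-free converse theorems for every convex, rotation-invariant noise model. For bounds on the individual noise samples, we show that the usual multiplier LMI is necessary for stabilization up to an additional factor of order $\sqrt{\ln T}$, where $T$ is the number of samples. Finally, when no decay rate is prescribed, we prove that a common Lyapunov function at most squares the required signal-to-noise ratio, up to a constant, and that this exponent cannot be lowered.
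\end{abstract}

\section{Introduction}

Finitely many noisy measurements do not determine a dynamical system. A controller that is computed from such measurements and comes with a guarantee must therefore work for all systems that are consistent with them. This is the point of view of data informativity \cite{informativity}, and it underlies much of the work on direct data-driven control \cite{DePersis,Slemma,Petersen,Berberich,Kaminaga,Huang}. When the noise satisfies a \emph{quadratic matrix inequality} (QMI), so do the consistent systems. For this situation van Waarde, Camlibel, Eising and Trentelman \cite{QMI} developed a general theory. It yields a linear matrix inequality (LMI) that is feasible exactly when one static gain and one quadratic Lyapunov function work for all consistent systems.

The aim of the design, however, is stability, and the common Lyapunov function is only a means of certifying it. The authors of \cite{QMI} point out that this certificate can be conservative and raise the question of quantifying the loss. There is no loss for noise-free data and in some further special cases \cite{beyond}. To our knowledge, no bound is known that holds for all noisy data. Thus, when the LMI is infeasible, one cannot tell whether the data are inadequate or whether a parameter-dependent Lyapunov function or a dynamic controller would have done far better. Even less is known for bounds on the individual noise samples, where the available LMI's are only sufficient for the existence of a common Lyapunov function \cite{Tradeoffs,Berberich,Huang}. Classical results give little reason for optimism. A common quadratic Lyapunov function also certifies stability under complex perturbations \cite{Packard,KPZ}, and the ratio of the real to the complex stability radius is unbounded \cite{HP}.

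The purpose of this paper is to show that the loss is nevertheless bounded, and to find the bound. Let $\Sigma$ be a set of discrete-time systems described by a QMI. Let $\rl(\Sigma)$ be the smallest worst-case spectral radius that a linear time-invariant (LTI) controller of arbitrary order can achieve on $\Sigma$, and let $\rQ(\Sigma)$ be the smallest rate certified by the LMI. Our main result states that
\[
\rl(\Sigma)\leq\rQ(\Sigma)\leq(1+\sqrt2)\,\rl(\Sigma).
\]
More generally, if some LTI controller achieves the rate $\rho<1$ on $\Sigma$, then the stabilization LMI is feasible once $\Sigma$ is scaled about its center by any factor less than
\[
\frac{1-\rho^2}{2\rho}.
\]
Both constants are optimal. They hold in every dimension and without rank or Slater conditions. In particular, infeasibility of an LMI can now be used to prove that \emph{no} LTI controller stabilizes all consistent systems. We then extend the result in three directions: to time-varying systems under arbitrary causal controllers, to all convex noise models that are invariant under rotations, and to stabilization without a prescribed rate.

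The proofs are short. They rest on two inequalities from complex analysis that convert information on the spectra of real perturbations into bounds on the closed-loop response. The origins of these tools, and the relation to stability radii and the joint spectral radius, are discussed in Section~\ref{s:comparison}.

The paper is organized as follows. Section~\ref{s:motivation} formulates the problem. Section~\ref{s:perturbations} contains the two inequalities, and Section~\ref{s:converse} derives the converse theorems from them. Section~\ref{s:appl} applies these theorems to noisy data, and Section~\ref{s:conclusions} concludes.

\subsection{Notation}
Matrices are real unless stated otherwise. We write $\|\cdot\|$ for the Euclidean and the spectral norm, $r(A)$ for the spectral radius, $A^\dagger$ for the pseudo-inverse and $A^*$ for the conjugate transpose. A matrix is \emph{Schur} if $r(A)<1$. Inequalities between symmetric or Hermitian matrices refer to the Loewner order. As in \cite{QMI}, $\bpi_{n,q}$ is the set of symmetric matrices $N=\left[\begin{smallmatrix}N_{11}&N_{12}\\N_{21}&N_{22}\end{smallmatrix}\right]$, with $N_{11}$ of size $n$ and $N_{22}$ of size $q$, such that
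\[
N_{22}\leq0,\qquad \ker N_{22}\subseteq\ker N_{12},\qquad N|N_{22}:=N_{11}-N_{12}N_{22}^\dagger N_{21}\geq0 .
\]
Throughout the paper,
\[
\varphi(\gamma):=\gamma+\sqrt{1+\gamma^2}.
\]

\section{Motivation}\label{s:motivation}

Consider an unknown system $x(t+1)=Ax(t)+Bu(t)+w(t)$ with $n$ states and $m$ inputs. We put $q:=n+m$ and identify the system with the matrix $S=\bbm A&B\ebm\in\R^{n\times q}$. We are given $T$ samples, taken from one or several experiments. The states and inputs form the columns $h_t$ of $H:=\left[\begin{smallmatrix}X_-\\U_-\end{smallmatrix}\right]$, and the successor states form the columns $x_t^+$ of $X_+$, for $t=1,\dots,T$. The matrix of noise samples is known to lie in a set $\calW\subseteq\R^{n\times T}$. The set of consistent systems is
\[
\Sigma(\calW):=\{S:X_+-SH\in\calW\}.
\]
It contains the true system, and we assume throughout that it is nonempty. We consider two classes of noise models.
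\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \emph{QMI models:} $\calW=\{W:\bbm I&W\ebm\Phi\bbm I&W\ebm^\top\geq0\}$ with $\Phi\in\bpi_{n,T}$. These include energy bounds, covariance bounds, noise within a subspace and exact data.
\item \emph{Rotation-invariant models:} $\calW$ is convex and $O\calW=\calW$ for every orthogonal $n\times n$ matrix $O$. Examples are the energy bound $\|W\|\leq\epsilon$, the Frobenius bound $\tr WW^\top\leq\epsilon^2$, the individual sample bounds $\|w(t)\|\leq\epsilon$, the cross-covariance bound $\|WG\|\leq\epsilon$ with a given $G$, and all intersections of these.
\end{enumerate}
For $N\in\bpi_{n,q}$ let $\Sigma_N:=\{S:\bbm I&S\ebm N\bbm I&S\ebm^\top\geq0\}$. It is shown in \cite[Sec.~5.1]{QMI} that a QMI model gives $\Sigma(\calW)=\Sigma_N$ with
\begin{equation}\label{e:N}
N=\bbm I&X_+\\0&-H\ebm\Phi\bbm I&X_+\\0&-H\ebm^\top\in\bpi_{n,q}.
\end{equation}
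By \cite[Thm.~3.3]{QMI}, for every $N\in\bpi_{n,q}$ we have
\begin{equation}\label{e:param}
\Sigma_N=\{\hat S+E\Delta F+YR:\ \Delta,Y\in\R^{n\times q},\ \|\Delta\|\leq1\},
\end{equation}
where $\hat S=-N_{12}N_{22}^\dagger$, $E=(N|N_{22})^{1/2}$, $F=((-N_{22})^\dagger)^{1/2}$ and $R=I-N_{22}^\dagger N_{22}$. For $\gamma>0$ define
\[
N_\gamma:=N+(\gamma^2-1)\bbm N|N_{22}&0\\0&0\ebm\in\bpi_{n,q}.
\]
Passing from $N$ to $N_\gamma$ replaces $E$ by $\gamma E$ in \eqref{e:param}. Hence $\Sigma_{N_\gamma}$ is the set $\Sigma_N$ scaled by the factor $\gamma$ about its center $\hat S$.

An \emph{LTI controller}, of any order $k\geq0$, has the form
\[
\xi(t+1)=A_c\xi(t)+B_cx(t),\qquad u(t)=C_c\xi(t)+D_cx(t).
\]
We associate with it the matrices
\[
\calA(S):=\bbm A+BD_c&BC_c\\B_c&A_c\ebm,\qquad J:=\bbm I_n\\0\ebm,\qquad V:=\bbm I_n&0\\D_c&C_c\ebm .
\]
The closed-loop matrix $\calA(S)$ satisfies
\begin{equation}\label{e:affine}
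J^\top\calA(S)=SV,\qquad \calA(S+\Delta)=\calA(S)+J\Delta V .
\end{equation}

\begin{definition}
Let $\Sigma$ be a nonempty set of systems. An LTI controller \emph{has rate $\rho$ on $\Sigma$} if $r(\calA(S))\leq\rho$ for all $S\in\Sigma$. The infimum of all such $\rho$, over all LTI controllers, is denoted by $\rl(\Sigma)$. The infimum of all $\lambda>0$ for which there exist $P>0$ and $K$ such that
\begin{equation}\label{e:lyap}
\lambda^2P-(A+BK)P(A+BK)^\top>0
\end{equation}
for all $\bbm A&B\ebm\in\Sigma$ is denoted by $\rQ(\Sigma)$.

The data are \emph{informative for stabilization} if one LTI controller makes $\calA(S)$ Schur for all $S\in\Sigma(\calW)$. They are \emph{informative for quadratic stabilization} if there exist $P>0$ and $K$ such that \eqref{e:lyap} holds on $\Sigma(\calW)$ with $\lambda=1$.
\end{definition}

The first notion allows dynamic controllers, so it is implied by the static notion of \cite{informativity}. Clearly $\rl(\Sigma)\leq\rQ(\Sigma)$. For QMI sets, $\rQ$ can be computed by bisection, using the next result. It is \cite[Cor.~4.13]{QMI} followed by a Schur complement, as in \cite[Thm.~5.1]{QMI}.

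\begin{proposition}\label{p:lmi}
Let $N\in\bpi_{n,q}$, $\lambda>0$, $P>0$ and $L=KP$. Then \eqref{e:lyap} holds on $\Sigma_N$ if and only if there exist $\alpha\geq0$ and $\beta>0$ such that
\begin{equation}\label{e:lmi}
\bbm\lambda^2P-\beta I&0&0&0\\0&-P&-L^\top&0\\0&-L&0&L\\0&0&L^\top&P\ebm-\bbm\alpha N&0\\0&0\ebm\geq0 .
\end{equation}
\end{proposition}

We call \eqref{e:lmi} \emph{feasible} if it holds for some $P>0$, $L$, $\alpha\geq0$ and $\beta>0$. Our goal is to bound $\rQ$ from above in terms of $\rl$. For general convex sets this is impossible.

\begin{example}\label{x:nilpotent}
Let $\Sigma$ consist of the systems with $B=0$ and
\[
A=A(\delta_1,\delta_2):=\bbm0&\delta_1&0\\\delta_2&0&-\delta_1\\0&\delta_2&0\ebm,\qquad \delta_1^2+\delta_2^2\leq1 .
\]
All these matrices are nilpotent, so $\rl(\Sigma)=0$. However, $A(1,0)A(0,1)=\diag(1,-1,0)$, and therefore $\rQ(\Sigma)\geq1$.
\end{example}

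We will see that this cannot happen for QMI sets, and that for rotation-invariant models it is ruled out by raising the noise level.

\section{Real and complex perturbations}\label{s:perturbations}

In this section we consider a matrix whose spectral radius stays bounded under a ball of real perturbations.

\subsection{Complex perturbations}

\begin{theorem}\label{t:complex}
Let $A$, $E$ and $F$ be real matrices such that $r(A+E\Delta F)\leq\rho$ for all real $\Delta$ with $\|\Delta\|\leq1$. Then, for every complex $\Delta$,
\[
r(A+E\Delta F)\leq\varphi(\|\Delta\|)\,\rho .
\]
\end{theorem}

\begin{proof}
Let $\Delta=X+iY$ with $X$ and $Y$ real. We may assume that $\gamma:=\|\Delta\|>0$. Put $\gamma':=\sqrt{1+\gamma^2}$ and $\sigma:=\varphi(\gamma)>1$, so that $\sigma+\sigma^{-1}=2\gamma'$ and $\sigma-\sigma^{-1}=2\gamma$. Define
\[
\Xi:=\frac{X}{\gamma'}+i\,\frac{Y}{\gamma},\qquad D(s):=\tfrac12\big(\Xi s^{-1}+\overline\Xi s\big).
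\]
Then $D(1/\sigma)=\Delta$. On the unit circle we have
\[
D(e^{i\omega})=\frac{\cos\omega}{\gamma'}X+\frac{\sin\omega}{\gamma}Y=\re(\mu\Delta),\qquad \mu:=\frac{\cos\omega}{\gamma'}-i\,\frac{\sin\omega}{\gamma}.
\]
Since $|\mu|\leq1/\gamma$, this is a real matrix of norm at most one. Consequently, the matrix polynomial $Q(s):=s\,(A+ED(s)F)$ satisfies $r(Q(s))\leq\rho$ for $|s|=1$. By Lemma~\ref{l:max}, the same bound holds at $s=1/\sigma$. As $Q(1/\sigma)=(A+E\Delta F)/\sigma$, this proves the theorem.
\end{proof}

\begin{corollary}\label{c:common}
Under the hypothesis of Theorem~\ref{t:complex}, let $\gamma>0$ and $\lambda>\varphi(\gamma)\rho$. Then there exists $\calP>0$ such that
\[
\lambda^2\calP-(A+\gamma E\Delta F)\calP(A+\gamma E\Delta F)^\top>0
\]
for all real $\Delta$ with $\|\Delta\|\leq1$.
\end{corollary}

\begin{proof}
We have $r(A)<\lambda$. Let $|z|=\lambda$. Suppose that $F(zI-A)^{-1}Ev=su$ for unit vectors $u,v$ and some $s\geq1/\gamma$. Then $\Delta:=vu^*/s$ has norm at most $\gamma$, and $(zI-A)^{-1}Ev$ is an eigenvector of $A+E\Delta F$ with eigenvalue $z$. This contradicts Theorem~\ref{t:complex}. Hence $\|\gamma F(zI-A)^{-1}E\|<1$ for $|z|=\lambda$. By Lemma~\ref{l:brl} there exists $\calP>0$ with
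\[
\bbm\lambda^2\calP-\gamma^2EE^\top&0\\0&I\ebm-\bbm A\\F\ebm\calP\bbm A\\F\ebm^\top>0 .
\]
Multiply by $\bbm I&\gamma E\Delta\ebm$ from the left and by its transpose from the right, and use $\Delta\Delta^\top\leq I$.
\end{proof}

\subsection{Rank-one perturbations}

The second inequality bounds the impulse response, with no dependence on the size of $A$.

\begin{lemma}\label{l:markov}
Let $\rho>0$ and suppose that $r(A+\delta bc^\top)\leq\rho$ for all $\delta\in[-1,1]$. Then $|c^\top A^tb|\leq2\rho^{t+1}$ for all $t\geq0$.
\end{lemma}

\begin{proof}
The function $f(\zeta):=\sum_{t\geq0}c^\top A^tb\,(\zeta/\rho)^{t+1}$ is analytic for $|\zeta|<1$. For such $\zeta$ and for $\delta\in[-1,1]$,
\[
0\neq\det\Big(I-\frac\zeta\rho(A+\delta bc^\top)\Big)=\det\Big(I-\frac\zeta\rho A\Big)\big(1-\delta f(\zeta)\big).
\]
Thus $f$ takes no real value of modulus at least one, which means that $1-f^2$ omits $(-\infty,0]$. Its principal square root $g$ is therefore analytic, with $\re g>0$ and $g(0)=1$. The functions $p_\pm:=g\pm if$ satisfy $p_+p_-=1$, so their real parts have the same sign. The sum of these real parts is $2\re g>0$, so both are positive. Since $p_\pm(0)=1$, Lemma~\ref{l:cara} shows that all Taylor coefficients of $p_\pm$ have modulus at most $2$. The same then holds for $f=(p_+-p_-)/(2i)$.
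\end{proof}

\section{Converse theorems for common Lyapunov functions}\label{s:converse}

We now construct a static gain and a common Lyapunov function from an arbitrary controller. The next lemma removes the state of the controller.

\begin{lemma}\label{l:static}
Consider an LTI controller, and let $\calP\geq0$ be such that $P:=J^\top\calP J>0$. Then there exists $K$ such that
\[
(A+BK)P(A+BK)^\top\leq SV\calP V^\top S^\top
\]
for all $S=\bbm A&B\ebm$.
\end{lemma}

\begin{proof}
The matrix $V\calP V^\top\geq0$ has upper left block $P$. Let $L$ be its lower left block and put $K:=LP^{-1}$. A Schur complement shows that $V\calP V^\top\geq\left[\begin{smallmatrix}I\\K\end{smallmatrix}\right]P\left[\begin{smallmatrix}I\\K\end{smallmatrix}\right]^\top$.
\end{proof}

\subsection{Sets induced by a quadratic matrix inequality}

The following is our main result. The set $\Sigma_N$ may be unbounded and may have empty interior.

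\begin{theorem}\label{t:main}
For every $N\in\bpi_{n,q}$ and every $\gamma>0$,
\begin{equation}\label{e:main}
\rQ(\Sigma_{N_\gamma})\leq\big(\gamma+\sqrt{1+\gamma^2}\big)\,\rl(\Sigma_N).
\end{equation}
In particular, $\rQ(\Sigma_N)\leq(1+\sqrt2)\,\rl(\Sigma_N)$. For no $\gamma$ can the constant in \eqref{e:main} be decreased, even for $n=2$ and $m=1$.
\end{theorem}

\begin{proof}
Suppose that a controller has rate $\rho>0$ on $\Sigma_N$, and let $\lambda>\varphi(\gamma)\rho$. We have to find $P$ and $K$ such that \eqref{e:lyap} holds on $\Sigma_{N_\gamma}$. We use the parameterization \eqref{e:param} and write $\calA:=\calA(\hat S)$.

By the Kalman decomposition, discarding the unreachable part of $(A_c,B_c)$ only removes eigenvalues from $\calA(S)$. We may thus assume that $(A_c,B_c)$ is controllable, or that $k=0$. The Hautus test then shows that $(\calA,J)$ is controllable.

We first claim that $RV=0$. Let $\theta\in\im R$. Since $R$ is an orthogonal projection, $\hat S+a\theta^\top\in\Sigma_N$ for all $a\in\R^n$. By \eqref{e:affine} and Lemma~\ref{l:markov}, $|\theta^\top V\calA^tJa|\leq2\rho^{t+1}$ for all $a$ and $t$. As $a$ can be arbitrarily large, $\theta^\top V\calA^tJ=0$ for all $t$. Controllability gives $\theta^\top V=0$, which proves the claim.

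It follows that
\[
\calA(\hat S+E\Delta F+YR)=\calA+(JE)\Delta(FV)
\]
for all $\Delta$ and $Y$. We can therefore apply Corollary~\ref{c:common} to $\calA$, $JE$ and $FV$. This yields $\calP>0$ such that $\lambda^2\calP-\calA(S)\calP\calA(S)^\top>0$ for all $S\in\Sigma_{N_\gamma}$. By \eqref{e:affine}, the upper left block of this inequality reads
\[
\lambda^2P-SV\calP V^\top S^\top>0,\qquad P:=J^\top\calP J>0 .
\]
Lemma~\ref{l:static} now provides a gain $K$ that satisfies \eqref{e:lyap} on $\Sigma_{N_\gamma}$. This proves \eqref{e:main}. Optimality of the constant is shown in the next example.
\end{proof}

\begin{example}\label{x:sharp}
Let $n=2$, $m=1$ and $a,\eta>0$. Consider the data
\[
H=\diag(1,\eta^{-2},\eta^{-2}),\qquad X_+=\frac a\eta\bbm0&-1&0\\1&0&0\ebm
\]
with the energy bound $\|W\|\leq\epsilon$. The set of consistent systems is
\[
\Sigma^\epsilon:=\{(X_++\Delta)H^{-1}:\|\Delta\|\leq\epsilon\}.
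\]
It equals $\Sigma_N$, where $N$ is given by \eqref{e:N} with $\Phi=\diag(\epsilon^2I,-I)$, and $\Sigma_{N_\gamma}=\Sigma^{\gamma\epsilon}$. In terms of the entries of $\Delta$,
\begin{equation}\label{e:trdet}
\tr A=\Delta_{11}+\eta^2\Delta_{22},\qquad
\det A=a^2+a\eta(\Delta_{21}-\Delta_{12})+\eta^2(\Delta_{11}\Delta_{22}-\Delta_{12}\Delta_{21}).
\end{equation}

Suppose that \eqref{e:lyap} holds on $\Sigma^\epsilon$. By Proposition~\ref{p:lmi} and a Schur complement,
\[
\bbm(\lambda^2-0)P-\beta I&0\\0&-\left[\begin{smallmatrix}I\\K\end{smallmatrix}\right]P\left[\begin{smallmatrix}I\\K\end{smallmatrix}\right]^\top\ebm\geq\alpha N .
\]
Multiply by $\bbm I&S\ebm$ and its conjugate transpose, where $S=(X_++\Delta)H^{-1}$ and $\Delta$ is \emph{complex} with $\|\Delta\|\leq\epsilon$. The right-hand side becomes $\alpha(\epsilon^2I-\Delta\Delta^*)\geq0$, so $r(A+BK)<\lambda$ for these systems as well. If $\Delta_{11}=i\epsilon$ is the only nonzero entry, then $B=0$ and $A$ has characteristic polynomial $z^2-i\epsilon z+a^2$. Hence
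\begin{equation}\label{e:lower}
\lambda>\tfrac12\big(\epsilon+\sqrt{\epsilon^2+4a^2}\big).
\end{equation}

Now take $a=1$. By \eqref{e:lower}, $\rQ(\Sigma^{2\gamma})\geq\varphi(\gamma)$ for every $\eta$. On the other hand, as $\eta\to0$, the characteristic polynomials of the matrices $A$ in $\Sigma^2$ converge uniformly to $z^2-\Delta_{11}z+1$ with $|\Delta_{11}|\leq2$. The roots of these limits lie on the unit circle. The controller $u=0$ thus shows that $\limsup_{\eta\to0}\rl(\Sigma^2)\leq1$. Therefore the constant in \eqref{e:main} is optimal.
\end{example}

\subsection{Sets that contain rank-one perturbations}

The proof of Theorem~\ref{t:main} uses the bounded real lemma, which is tied to a single QMI. The next theorem replaces it by a weighted Gramian. It applies to an arbitrary set $\Theta$ of perturbation directions, because one Gramian serves all directions at once.

\begin{theorem}\label{t:rankone}
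Let $S_0\in\R^{n\times q}$, let $\Theta\subseteq\R^q$ be nonempty, and let $0<\rho<\lambda$. Suppose that an LTI controller has rate $\rho$ on $\{S_0+a\theta^\top:\|a\|\leq1,\ \theta\in\Theta\}$. Then there exist $P>0$, $K$ and a $q\times q$ matrix $G\geq0$ with the following properties.
\begin{enumerate}[label=\emph{(\alph*)},leftmargin=*]
\item $\theta^\top G\theta\leq1$ for all $\theta\in\Theta$.
\item If $\Delta G\Delta^\top\leq\gamma^2I$ for some $\gamma\geq0$ with $(1+2\gamma)\rho<\lambda$, then \eqref{e:lyap} holds for $S_0+\Delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\calA:=\calA(S_0)$. Since $r(\calA)^2<\rho\lambda$, we can define
\[
\calP:=\sum_{t\geq0}(\rho\lambda)^{-t}\calA^tJJ^\top(\calA^\top)^t,\qquad
\Gamma:=V\calP V^\top,\qquad G:=\frac{\lambda-\rho}{4\rho^2\lambda}\,\Gamma .
\]
For $\theta\in\Theta$, Lemma~\ref{l:markov} gives $|\theta^\top V\calA^tJa|\leq2\rho^{t+1}$ whenever $\|a\|\leq1$. Consequently,
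\[
\theta^\top\Gamma\theta=\sum_{t\geq0}(\rho\lambda)^{-t}\|\theta^\top V\calA^tJ\|^2\leq4\rho^2\sum_{t\geq0}\Big(\frac\rho\lambda\Big)^t=\frac{4\rho^2\lambda}{\lambda-\rho}.
\]
This proves (a).

Next, note that $\calP=JJ^\top+(\rho\lambda)^{-1}\calA\calP\calA^\top$. By \eqref{e:affine}, the upper left block of this equation is
\[
P:=J^\top\calP J=I+(\rho\lambda)^{-1}S_0\Gamma S_0^\top>0 .
\]
Choose $K$ as in Lemma~\ref{l:static}. Let $\Delta$ and $\gamma$ be as in (b). Young's inequality with the weights $\rho/\lambda$ and $1-\rho/\lambda$ gives
\[
(S_0+\Delta)\Gamma(S_0+\Delta)^\top\leq\frac\lambda\rho S_0\Gamma S_0^\top+\frac{\lambda}{\lambda-\rho}\Delta\Gamma\Delta^\top
\leq\lambda^2(P-I)+\lambda^2\Big(\frac{2\gamma\rho}{\lambda-\rho}\Big)^2I<\lambda^2P .
\]
Together with Lemma~\ref{l:static}, this proves (b).
\end{proof}

\subsection{Time-varying systems and arbitrary controllers}

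A common Lyapunov function also protects against variations of the system in time. It is natural to ask how much a nonlinear controller can gain in that setting. A \emph{causal controller} is any rule that determines $u(t)$ from $x(0),\dots,x(t)$. It has rate $\rho$ on $\Sigma$ \emph{under switching} if there is a constant $C$ such that $\|x(t)\|+\|u(t)\|\leq C\rho^t\|x(0)\|$ along all closed-loop trajectories of
\[
x(t+1)=A(t)x(t)+B(t)u(t),\qquad\bbm A(t)&B(t)\ebm\in\Sigma .
\]

\begin{theorem}\label{t:switching}
Let $N\in\bpi_{n,q}$ with $N_{22}<0$. Suppose that a causal controller has rate $\rho>0$ on $\Sigma_N$ under switching. Then $\rQ(\Sigma_{N_\gamma})\leq(1+\gamma)\rho$ for all $\gamma>0$. In particular, $\rQ(\Sigma_N)\leq2\rho$.
\end{theorem}

\begin{proof}
In \eqref{e:param} we now have $R=0$, and $F$ is nonsingular. Write $\hat S=\bbm\hat A&\hat B\ebm$. The trajectories under switching are precisely those of
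\[
x(t+1)=\hat Ax(t)+\hat Bu(t)+Ew(t),\qquad\|w(t)\|\leq\|z(t)\|,\qquad z(t):=F\bbm x(t)\\u(t)\ebm .
\]
Let $v(x)$ be the infimum over all causal controllers of the supremum of $\rho^{-t}\|z(t)\|$ over all $t$ and all admissible $w$, when $x(0)=x$.

We claim that $v$ is a norm. It is finite by hypothesis. It is positive definite because $F$ is nonsingular, and $v(sx)=|s|v(x)$ by scaling the controller. For the triangle inequality, take controllers for the initial states $x'$ and $x''$. From the initial state $x'+x''$, simulate both loops and apply the sum of their inputs. After each step, compute the vector $w$ of least norm that explains the new state. It satisfies $\|w\|\leq\|z'\|+\|z''\|$, so it can be split into admissible disturbances for the two simulated loops. The state then remains the sum of the two simulated states, and $z=z'+z''$. This proves the claim.

Fix $x$ and take controllers that approach the infimum $v(x)$. Their first inputs are bounded. For a limit point $u$ and the corresponding $z$, continuity of $v$ gives
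\[
\|z\|\leq v(x),\qquad v(\hat Ax+\hat Bu+Ew)\leq\rho\,v(x)\quad\text{whenever }\|w\|\leq\|z\| .
\]
Using both $w$ and $-w$, we obtain $v(Ew)\leq\rho\,v(x)$. In other words, $\mu\|z\|\leq\rho\,v(x)$, where $\mu:=\max_{\|a\|=1}v(Ea)$. We now repeat this choice of input with $w=0$. From every initial state $x$, this produces a trajectory of $(\hat A,\hat B)$ with $v(x(t))\leq\rho^tv(x)$, and hence with
\[
\|z(t)\|\leq\rho^tv(x),\qquad\mu\|z(t)\|\leq\rho^{t+1}v(x).
\]
For $x=Ea$ we have $v(x)\leq\mu\|a\|$, and it follows that $\|z(t)\|\leq\rho^{t+1}\|a\|$. (If $\mu=0$, then $x=0$ and $z=0$.)

Let $\lambda>(1+\gamma)\rho$, and consider the linear quadratic problem for $(\hat A,\hat B)$ with cost $\sum_t(\rho\lambda)^{-t}\|z(t)\|^2$. The stage cost is positive definite, and the trajectories above have finite cost. The optimal cost is therefore $\|x\|_Q^2:=x^\top Qx$ for some $Q>0$, and it is attained by a feedback $u=Kx$. With $z=F\left[\begin{smallmatrix}I\\K\end{smallmatrix}\right]x$ we have
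\[
\|x\|_Q^2=\|z\|^2+\frac{\|(\hat A+\hat BK)x\|_Q^2}{\rho\lambda},\qquad\|Ea\|_Q^2\leq\frac{\rho^2\lambda}{\lambda-\rho}\|a\|^2 .
\]
Let $\bbm A&B\ebm=\hat S+\gamma E\Delta F$ with $\|\Delta\|\leq1$, and let $x\neq0$. By Young's inequality,
\[
\|(A+BK)x\|_Q^2\leq\lambda^2\big(\|x\|_Q^2-\|z\|^2\big)+\lambda^2\Big(\frac{\gamma\rho}{\lambda-\rho}\Big)^2\|z\|^2<\lambda^2\|x\|_Q^2 .
\]
This is equivalent to \eqref{e:lyap} with $P=Q^{-1}$.
\end{proof}

\subsection{Comparison with related work}\label{s:comparison}

\subsubsection{Stability radii}
For one norm-bounded block, quadratic stability is equivalent to stability under complex perturbations \cite{Packard,KPZ}. For the resulting $H_\infty$ problem, dynamic state feedback is no better than static feedback \cite{KPR}. These facts are behind Corollary~\ref{c:common} and Lemma~\ref{l:static}. The real stability radius of a given matrix is characterized in \cite{Qiu}, and it can exceed the complex radius by any factor \cite{HP}. What we add is the quantitative link between the two: by Theorem~\ref{t:complex}, a large ratio is possible only if some real perturbation has an eigenvalue close to the unit circle.

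\subsubsection{Function theory}
The maximum principle for the spectral radius is due to Vesentini \cite{Vesentini}. Ellipses such as $D(s)$ are the standard means of extending polynomial inequalities from a real convex body to complex space; see Lundin \cite{Lundin}. The observation that a real scalar gain confines a transfer function to a doubly slit plane is the basis of the gain margin theory of Khargonekar and Tannenbaum \cite{KT}. Lemma~\ref{l:markov} combines this observation with Carath\'eodory's inequality.

\subsubsection{Switched systems}
For general bounded sets of $n\times n$ matrices, the best quadratic bound on the joint spectral radius can be too large by a factor $\sqrt n$ \cite{Ando}. It is also known that nonlinear state feedback can outperform linear feedback under time-varying uncertainty \cite{Blanchini}. Theorem~\ref{t:switching} shows that for bounded QMI sets the two effects together change the rate by at most a factor $2$. The norm $v$ in its proof is a controlled version of the extremal norms used in that literature.

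\section{Applications to data-driven control}\label{s:appl}

We first treat QMI models and then rotation-invariant models. After that, we remove the decay rate from the hypotheses, and finally we return to computation in the case of individual sample bounds.

\subsection{Noise described by a quadratic matrix inequality}

\begin{theorem}\label{t:qmidata}
Consider a QMI model and let $N$ be given by \eqref{e:N}.
\begin{enumerate}[label=\emph{(\alph*)},leftmargin=*]
\item The LMI \eqref{e:lmi} is feasible for every $\lambda>(1+\sqrt2)\,\rl(\Sigma(\calW))$.
\item Suppose that an LTI controller has rate $\rho\in(0,1)$ on $\Sigma(\calW)$. Then \eqref{e:lmi}, with $\lambda=1$ and with $N_\gamma$ in place of $N$, is feasible whenever $0<\gamma<(1-\rho^2)/(2\rho)$.
\item Suppose that \eqref{e:lmi}, with $N_\gamma$ in place of $N$, is infeasible for some $\gamma>0$ and $\lambda>\varphi(\gamma)$. Then the data are not informative for stabilization.
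\end{enumerate}
\end{theorem}

\begin{proof}
All statements follow from Theorem~\ref{t:main} and Proposition~\ref{p:lmi}. For (b), note that $\varphi(\gamma)\rho<1$ if and only if $\gamma<(1-\rho^2)/(2\rho)$. For (c), note that informativity for stabilization implies $\rl(\Sigma(\calW))\leq1$.
\end{proof}

For example, if some LTI controller has rate $1/2$, then the LMI stabilizes the consistent set scaled by any factor below $3/4$. If some LTI controller has a rate below $\sqrt2-1$, then the data are informative for quadratic stabilization without any scaling.

\begin{remark}
Theorem~\ref{t:main} also applies to autoregressive input-output models with a QMI noise bound. Take the vector of recent inputs and outputs as the state. If the consistent coefficients form a bounded set, then the consistent systems are of the form $\hat S+E\Delta F$ with $F$ nonsingular, and so they form a set $\Sigma_N$. An LTI controller driven by the measured outputs is a special case of the controllers considered here.
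\end{remark}

\subsection{Rotation-invariant noise models}

For these models the consistent set is in general neither a QMI set nor symmetric about a center. Instead of scaling this set, we compare the noise models $\calW$ and $\kappa\calW$ for the same data. Every contraction is a convex combination of orthogonal matrices. Hence
\begin{equation}\label{e:contraction}
C\calW\subseteq\calW\quad\text{whenever }\|C\|\leq1 .
\end{equation}

\begin{theorem}\label{t:invariant}
Let $\calW$ be a rotation-invariant model and let $\kappa>1$. Then
\[
\rQ(\Sigma(\calW))\leq\frac{\kappa+3}{\kappa-1}\,\rl(\Sigma(\kappa\calW)).
\]
In particular, if an LTI controller has rate $\rho<1$ on $\Sigma(\kappa\calW)$ for some $\kappa>(1+3\rho)/(1-\rho)$, then the data are informative for quadratic stabilization with respect to $\calW$.
\end{theorem}

\begin{proof}
Suppose that a controller has rate $\rho>0$ on $\Sigma(\kappa\calW)$. Put $\gamma:=2/(\kappa-1)$, so that $1+2\gamma=(\kappa+3)/(\kappa-1)$, and let $\lambda>(1+2\gamma)\rho$. Fix $S_0\in\Sigma(\calW)$ and define
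\[
\Theta:=\{\gamma^{-1}(S-S_0)^\top b:\ S\in\Sigma(\calW),\ \|b\|\leq1\}.
\]
Let $\theta=\gamma^{-1}(S-S_0)^\top b\in\Theta$ and $\|a\|\leq1$. The matrices $W_0:=X_+-S_0H$ and $W:=X_+-SH$ belong to $\calW$. By convexity and \eqref{e:contraction},
\[
X_+-(S_0+a\theta^\top)H=W_0+(\kappa-1)\,ab^\top\frac{W-W_0}{2}\in\calW+(\kappa-1)\calW=\kappa\calW .
\]
Thus Theorem~\ref{t:rankone} applies. Its statement (a) says that $(S-S_0)G(S-S_0)^\top\leq\gamma^2I$ for all $S\in\Sigma(\calW)$. By statement (b), the inequality \eqref{e:lyap} holds on $\Sigma(\calW)$.
\end{proof}

The factor $\kappa$ has to grow like $1/(1-\rho)$. Indeed, take $a=\rho$ in Example~\ref{x:sharp}. As $\eta\to0$, the rate of $u=0$ at the noise level $2\rho$ tends to $\rho$, while by \eqref{e:lower} quadratic stabilization requires a noise level below $1-\rho^2$. The next example shows that rotation invariance cannot be omitted.

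\begin{example}
Let $\calW$ be given by the entrywise bounds $|w_i(t)|\leq\epsilon$. Let $X_+=0$ and $U_-=0$, and let the columns of $X_-$ be all vectors in $\{-1,1\}^n$. Then $\Sigma(\kappa\calW)$ consists of the systems for which each row of $A$ has $\ell_1$ norm at most $\kappa\epsilon$. Hence $\rl(\Sigma(\kappa\calW))\leq\kappa\epsilon$. The set $\Sigma(\calW)$ contains $\bbm\epsilon se_j^\top&0\ebm$ for every sign vector $s$ and every standard basis vector $e_j$. Thus \eqref{e:lyap} implies $\lambda^2>\epsilon^2P_{jj}\,s^\top P^{-1}s$. Average over $s$, take the largest $P_{jj}$, and use $P_{ii}(P^{-1})_{ii}\geq1$. This gives $\rQ(\Sigma(\calW))\geq\epsilon\sqrt n$.
\end{example}

\subsection{Stabilization without a prescribed rate}

The factors above deteriorate as $\rho\to1$. However, robustness against noise itself produces a decay margin. This leads to a direct comparison of the two notions of informativity. It involves a \emph{signal-to-noise ratio}, by which we mean a number $\nu\geq0$ such that $X_+\in\nu\calW$. For the energy bound $\|W\|\leq\epsilon$ one can take $\nu=\|X_+\|/\epsilon$.

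\begin{theorem}\label{t:snr}
Let $\calW$ be a rotation-invariant model with $X_+\in\nu\calW$. Suppose that the data are informative for stabilization with respect to $\kappa\calW$. Then they are informative for quadratic stabilization with respect to $\calW$ in each of the following cases:
\begin{enumerate}[label=\emph{(\alph*)},leftmargin=*]
\item $\kappa>5+4\sqrt{1+\nu}$;
\item $\calW=\{W:\|W\|\leq\epsilon\}$ and $\kappa\geq2+2\sqrt{1+\nu}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\eta\in(0,1)$ and $\rho:=1-\eta$, and suppose that $\delta:=\kappa-\eta(\kappa+\nu)\geq1$. For $S\in\Sigma(\delta\calW)$ we have
\[
X_+-\rho^{-1}SH=\rho^{-1}(X_+-SH)-\rho^{-1}\eta X_+\in\rho^{-1}(\delta+\eta\nu)\calW=\kappa\calW .
\]
Hence $\calA(S/\rho)$ is Schur for the given controller. The matrix $\rho\calA(S/\rho)$ is the closed-loop matrix of $S$ with the controller $(\rho A_c,\rho B_c,C_c,D_c)$. We conclude that
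\begin{equation}\label{e:margin}
\rl(\Sigma(\delta\calW))\leq1-\eta .
\end{equation}

To prove (a), take $\eta:=2/\sqrt{\kappa+\nu}<1$, so that $\delta=\kappa-2\sqrt{\kappa+\nu}$. The hypothesis gives $(\kappa-5)^2>16(1+\nu)$, that is, $\kappa+3>4\sqrt{\kappa+\nu}$. This is the same as $\delta>4/\eta-3=(1+3\rho)/(1-\rho)$. The claim now follows from \eqref{e:margin} and Theorem~\ref{t:invariant}.

To prove (b), we may assume that $\kappa=2+2\sqrt{1+\nu}$. Take $\eta:=2/\kappa$. Then $\kappa+\nu=\eta^{-2}$ and $\delta=1/\eta$. Let $\hat S:=X_+H^\dagger$ and $\hat W:=X_+-\hat SH$. The set $\Sigma(\delta\calW)=:\Sigma_N$ is described by
\[
(S-\hat S)HH^\top(S-\hat S)^\top\leq\delta^2\epsilon^2I-\hat W\hat W^\top .
\]
The sets $\Sigma_{N_\eta}$ and $\Sigma(\calW)$ are described by the same inequality with the right-hand sides $\epsilon^2I-\eta^2\hat W\hat W^\top$ and $\epsilon^2I-\hat W\hat W^\top$, respectively. Therefore $\Sigma(\calW)\subseteq\Sigma_{N_\eta}$. By Theorem~\ref{t:main} and \eqref{e:margin},
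\[
\rQ(\Sigma(\calW))\leq\varphi(\eta)(1-\eta)\leq(1+\eta+\eta^2)(1-\eta)<1 .\qedhere
\]
\end{proof}

In terms of noise levels, statement (b) reads as follows. If some LTI controller stabilizes all systems consistent with $\|W\|\leq\bar\epsilon$, then the LMI of \cite{QMI} is feasible for every noise level
\[
\epsilon\leq\frac{\bar\epsilon^{\,2}}{4(\|X_+\|+\bar\epsilon)}
\]
that is consistent with the data. So if a signal-to-noise ratio $s$ suffices for some LTI controller, then $4s(s+1)$ suffices for the LMI. The square cannot be avoided.

\begin{example}\label{x:snr}
In Example~\ref{x:sharp}, let $\eta\leq1/4$ and $a=1-\eta$. For $\|\Delta\|\leq1/2$, equation \eqref{e:trdet} gives $|\tr A|<1$ and
\[
0<a^2-a\eta-\eta^2/4\leq\det A\leq(a+\eta/2)^2<1 .
\]
Thus $u=0$ stabilizes all systems at the noise level $1/2$. At the noise level $\epsilon=2\eta$, inequality \eqref{e:lower} gives $\lambda>\eta+a=1$, so the data are not informative for quadratic stabilization. Here $\kappa=1/(4\eta)$ and $\nu=a/(2\eta^2)$. Hence $\kappa\geq\sqrt{\nu/8}$, and $\nu\to\infty$ as $\eta\to0$.
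\end{example}

\subsection{Bounds on the individual noise samples}

Let $\epsilon>0$, and let $\calW$ be the set of matrices whose columns have norm at most $\epsilon$. Theorem~\ref{t:invariant} guarantees a common Lyapunov function for this model, but it does not say how to compute one. The usual approach \cite{Slemma,Tradeoffs,Berberich} replaces the term $\alpha N$ in \eqref{e:lmi} by
\[
N(\tau):=\sum_{t=1}^T\tau_t\bbm I&x_t^+\\0&-h_t\ebm\bbm\epsilon^2I&0\\0&-1\ebm\bbm I&x_t^+\\0&-h_t\ebm^\top,
\]
with additional decision variables $\tau_t\geq0$. We call the result the \emph{multiplier LMI}. Its feasibility implies that \eqref{e:lyap} holds on $\Sigma(\calW)$ with $K=LP^{-1}$. The next theorem is a converse that assumes neither a static gain nor a common Lyapunov function.

\begin{theorem}\label{t:samples}
Let $\kappa>1$ and $\ell:=\sqrt{2\ln(2T)}$. The multiplier LMI is feasible whenever
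\[
\lambda>\Big(1+\frac{4\ell}{\kappa-1}\Big)\,\rl(\Sigma(\kappa\calW)).
\]
In particular, it is feasible with $\lambda=1$ if an LTI controller has rate $\rho<1$ on $\Sigma(\kappa\calW)$ for some $\kappa>1+4\ell\rho/(1-\rho)$.
\end{theorem}

\begin{proof}
Put $\gamma:=2\ell/(\kappa-1)$. Choose a controller with rate $\rho>0$ on $\Sigma(\kappa\calW)$ such that $(1+2\gamma)\rho<\lambda$. Fix $S_0\in\Sigma(\calW)$ and let
\[
\Theta:=\{\theta:|\theta^\top h_t|\leq(\kappa-1)\epsilon\text{ for all }t\}.
\]
By the triangle inequality, $S_0+a\theta^\top\in\Sigma(\kappa\calW)$ for $\theta\in\Theta$ and $\|a\|\leq1$. Let $P$, $K$ and $G$ be given by Theorem~\ref{t:rankone}. By statement (a) of that theorem and homogeneity,
\[
(\kappa-1)^2\epsilon^2\,\theta^\top G\theta\leq\max_t\,(\theta^\top h_t)^2\quad\text{for all }\theta\in\R^q .
\]
Lemma~\ref{l:nrt} therefore provides $\tau_t\geq0$ with sum one such that, with $D:=\diag(\tau_1,\dots,\tau_T)$,
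\[
G\leq\frac{\ell^2}{(\kappa-1)^2\epsilon^2}\,HDH^\top .
\]
The matrix $N(\tau)$ is of the form \eqref{e:N} with $\Phi=\diag(\epsilon^2I,-D)$. The corresponding set
\[
\Sigma_{N(\tau)}=\{S:\|(X_+-SH)D^{1/2}\|\leq\epsilon\}
\]
contains $S_0$, and so $N(\tau)\in\bpi_{n,q}$. Every $S\in\Sigma_{N(\tau)}$ satisfies $\|(S-S_0)HD^{1/2}\|\leq2\epsilon$, and hence $(S-S_0)G(S-S_0)^\top\leq\gamma^2I$. By Theorem~\ref{t:rankone}(b), the inequality \eqref{e:lyap} holds on $\Sigma_{N(\tau)}$. Proposition~\ref{p:lmi} now shows that the multiplier LMI holds with multipliers $\alpha\tau_t$.
\end{proof}

For this LMI a factor of order $\sqrt{\ln T}$ is unavoidable.

\begin{example}
Let $X_+=0$ and $U_-=0$. Let the columns $x_t$ of $X_-$ form a $\frac12$-net of the unit sphere in $\R^n$ with $T\leq5^n$. Every system in $\Sigma(\kappa\calW)$ has $\|A\|\leq2\kappa\epsilon$, so $\rl(\Sigma(\kappa\calW))\leq2\kappa\epsilon$. The first two diagonal blocks of the multiplier LMI give
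\[
\lambda^2P>\epsilon^2\Big(\sum_t\tau_t\Big)I,\qquad P\leq\sum_t\tau_tx_tx_t^\top .
\]
Taking traces, we find that $\lambda>\epsilon\sqrt n\geq\epsilon\sqrt{\ln T/\ln5}$.
\end{example}

\section{Conclusions}\label{s:conclusions}

We have determined the worst-case loss caused by a common Lyapunov function in data-based stabilization with a QMI noise model. The loss is a factor $1+\sqrt2$ in the decay rate, or a factor $2\rho/(1-\rho^2)$ in the size of the set of consistent systems (Theorems~\ref{t:main} and \ref{t:qmidata}). These factors hold against LTI controllers of any order and cannot be improved. For time-varying systems we have proved a factor $2$ against all causal controllers (Theorem~\ref{t:switching}). Dimension-free bounds persist for all rotation-invariant noise models (Theorem~\ref{t:invariant}). They lead to a quadratic law for the signal-to-noise ratio (Theorem~\ref{t:snr}) and to a converse for the multiplier LMI under individual sample bounds (Theorem~\ref{t:samples}).

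We have not given an exact test for informativity for stabilization, and we do not claim that the numerical constants in Theorems~\ref{t:switching}, \ref{t:invariant}, \ref{t:snr} and \ref{t:samples} are optimal. For constant systems, our comparison is with time-invariant linear controllers. Some restriction of this kind is needed. For $x(t+1)=ax(t)+u(t)$, an adaptive controller identifies $a$ in one step and then brings the state to zero, however large the uncertainty in $a$ is. Periodic linear controllers can improve some robustness margins \cite{KPT}, and we leave open how much they can gain in the present setting. Another topic for future work is the conservatism of common storage functions in data-based $H_2$ and $H_\infty$ control.

\appendix
\section{Facts from matrix theory and complex analysis}

The first lemma is a special case of a theorem of Vesentini \cite{Vesentini}.

\begin{lemma}\label{l:max}
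Let $Q(s)$ be a complex $d\times d$ matrix polynomial. If $r(Q(s))\leq\rho$ for $|s|=1$, then $r(Q(s))\leq\rho$ for $|s|\leq1$.
\end{lemma}

\begin{proof}
By the maximum principle, $|\tr Q(s)^j|\leq d\rho^j$ for $|s|\leq1$ and $j\geq1$. If $z_1,\dots,z_d$ are the eigenvalues of $Q(s)$, then
\[
\sum_{j\geq1}\tr\big(Q(s)^j\big)\zeta^j=\sum_{i=1}^d\frac{z_i\zeta}{1-z_i\zeta}
\]
for small $\zeta$. The right-hand side has a pole at $1/z_i$ for each nonzero $z_i$, and the series converges whenever $\rho|\zeta|<1$. Hence $|z_i|\leq\rho$.
\end{proof}

The next two statements are the discrete-time bounded real lemma \cite{Gahinet}, rescaled by $\lambda$, and Carath\'eodory's inequality \cite[Ch.~2]{Duren}.

\begin{lemma}\label{l:brl}
Suppose that $r(A)<\lambda$ and $\|F(zI-A)^{-1}E\|<1$ for all $|z|=\lambda$. Then there exists $\calP>0$ such that
\[
\bbm\lambda^2\calP-EE^\top&0\\0&I\ebm-\bbm A\\F\ebm\calP\bbm A\\F\ebm^\top>0 .
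\]
\end{lemma}

\begin{lemma}\label{l:cara}
If $p(\zeta)=1+\sum_{j\geq1}p_j\zeta^j$ is analytic and has positive real part for $|\zeta|<1$, then $|p_j|\leq2$ for all $j$.
\end{lemma}

The last lemma is a form of the relaxation bound of Nemirovski, Roos and Terlaky \cite{NRT}. We include their argument.

\begin{lemma}\label{l:nrt}
Let $G\geq0$ and suppose that $\theta^\top G\theta\leq\max_{1\leq t\leq T}(\theta^\top h_t)^2$ for all $\theta$. Then there exist $\tau_t\geq0$ with sum one such that $G\leq2\ln(2T)\sum_t\tau_th_th_t^\top$.
\end{lemma}

\begin{proof}
Let $X\geq0$, and write $X=UU^\top$ with $U^\top GU$ diagonal. Let $\theta=Us$, where $s$ is a vector of independent random signs. Then $\theta^\top G\theta=\tr GX$ for every $s$. Let $c>2\ln(2T)$. By Hoeffding's inequality, each event $(\theta^\top h_t)^2>c\,h_t^\top Xh_t$ has probability at most $2e^{-c/2}<1/T$. For some $s$ none of these events occurs, and therefore $\tr GX\leq c\max_th_t^\top Xh_t$. By continuity, this also holds for $c=2\ln(2T)$. Now apply the minimax theorem to the function $\tr\big((G-c\sum_t\tau_th_th_t^\top)X\big)$, where $\tau$ ranges over the simplex and $X\geq0$ has trace one.
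\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Ando} T.~Ando and M.-H.~Shih, \emph{Simultaneous contractibility}, SIAM J. Matrix Anal. Appl., 19 (1998).

\bibitem{Berberich} J.~Berberich, C.~W.~Scherer, and F.~Allg\"ower, \emph{Combining prior knowledge and data for robust controller design}, IEEE Trans. Automat. Control, 68 (2023).

\bibitem{Tradeoffs} A.~Bisoffi, C.~De~Persis, and P.~Tesi, \emph{Trade-offs in learning controllers from noisy data}, Systems Control Lett., 154 (2021).

\bibitem{Petersen} A.~Bisoffi, C.~De~Persis, and P.~Tesi, \emph{Data-driven control via Petersen's lemma}, Automatica, 145 (2022).

\bibitem{Blanchini} F.~Blanchini and A.~Megretski, \emph{Robust state feedback control of LTV systems: nonlinear is better than linear}, IEEE Trans. Automat. Control, 44 (1999).

\bibitem{DePersis} C.~De~Persis and P.~Tesi, \emph{Formulas for data-driven control: stabilization, optimality, and robustness}, IEEE Trans. Automat. Control, 65 (2020).

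\bibitem{Duren} P.~L.~Duren, \emph{Univalent Functions}, Springer, 1983.

\bibitem{Gahinet} P.~Gahinet and P.~Apkarian, \emph{A linear matrix inequality approach to $H_\infty$ control}, Internat. J. Robust Nonlinear Control, 4 (1994).

\bibitem{HP} D.~Hinrichsen and A.~J.~Pritchard, \emph{Mathematical Systems Theory I}, Springer, 2005.

\bibitem{Huang} H.~Huang, M.~K.~Camlibel, and H.~J.~van~Waarde, \emph{A new noise model for data-driven control: generalized Frobenius norm bounds}, arXiv:2606.28557, 2026.

\bibitem{Kaminaga} T.~Kaminaga and H.~Sasahara, \emph{Data informativity under data perturbation}, arXiv:2505.01641, 2025.

\bibitem{KPR} P.~P.~Khargonekar, I.~R.~Petersen, and M.~A.~Rotea, \emph{$H_\infty$-optimal control with state-feedback}, IEEE Trans. Automat. Control, 33 (1988).

\bibitem{KPZ} P.~P.~Khargonekar, I.~R.~Petersen, and K.~Zhou, \emph{Robust stabilization of uncertain linear systems: quadratic stabilizability and $H^\infty$ control theory}, IEEE Trans. Automat. Control, 35 (1990).

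\bibitem{KPT} P.~P.~Khargonekar, K.~Poolla, and A.~Tannenbaum, \emph{Robust control of linear time-invariant plants using periodic compensation}, IEEE Trans. Automat. Control, 30 (1985).

\bibitem{KT} P.~P.~Khargonekar and A.~Tannenbaum, \emph{Non-Euclidian metrics and the robust stabilization of systems with parameter uncertainty}, IEEE Trans. Automat. Control, 30 (1985).

\bibitem{Lundin} M.~Lundin, \emph{The extremal PSH for the complement of convex, symmetric subsets of $\R^N$}, Michigan Math. J., 32 (1985).

\bibitem{NRT} A.~Nemirovski, C.~Roos, and T.~Terlaky, \emph{On maximization of quadratic form over intersection of ellipsoids with common center}, Math. Program., 86 (1999).

\bibitem{Packard} A.~Packard and J.~Doyle, \emph{Quadratic stability with real and complex perturbations}, IEEE Trans. Automat. Control, 35 (1990).

\bibitem{Qiu} L.~Qiu, B.~Bernhardsson, A.~Rantzer, E.~J.~Davison, P.~M.~Young, and J.~C.~Doyle, \emph{A formula for computation of the real stability radius}, Automatica, 31 (1995).

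\bibitem{QMI} H.~J.~van~Waarde, M.~K.~Camlibel, J.~Eising, and H.~L.~Trentelman, \emph{Quadratic matrix inequalities with applications to data-based control}, SIAM J. Control Optim., 61 (2023); arXiv:2203.12959.

\bibitem{Slemma} H.~J.~van~Waarde, M.~K.~Camlibel, and M.~Mesbahi, \emph{From noisy data to feedback controllers: nonconservative design via a matrix S-lemma}, IEEE Trans. Automat. Control, 67 (2022).

\bibitem{beyond} H.~J.~van~Waarde, M.~K.~Camlibel, and H.~L.~Trentelman, \emph{Data-driven analysis and design beyond common Lyapunov functions}, in Proc. IEEE Conference on Decision and Control, 2022.

\bibitem{informativity} H.~J.~van~Waarde, J.~Eising, H.~L.~Trentelman, and M.~K.~Camlibel, \emph{Data informativity: a new perspective on data-driven analysis and control}, IEEE Trans. Automat. Control, 65 (2020).

\bibitem{Vesentini} E.~Vesentini, \emph{On the subharmonicity of the spectral radius}, Boll. Un. Mat. Ital. (4), 1 (1968).

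\end{thebibliography}
\end{document}
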